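\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.5in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
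\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\title[The strata of the Mukai complexity]{The strata of the Mukai complexity and a linear bound on the Picard number of ambiently smooth Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(X\) be a Fano variety of dimension \(n\), Picard number \(\rho\) and index \(i\), and let \(\mu=n+\rho-i\rho\) be its Mukai complexity. The Mukai conjecture describes the varieties with \(\mu=0\), and it gives no information when \(i=1\). We treat all values of \(\mu\) and \(i\) for the ambiently smooth Fano varieties, those whose Cox ring embeds them in a smooth toric variety. For \(i\ge2\) we prove
\[
X\cong(\PP^{i-1})^a\times X'\qquad\text{with}\qquad\rho(X')\le5\mu,
\]
so the varieties with given \(i\) and \(\mu\) are bounded up to factors \(\PP^{i-1}\). For every index we prove \(\rho\le4n\).

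Both results rest on a structure theorem for nef decompositions of the anticanonical class, which needs no hypothesis on the Cox ring. Its projective form says that a klt Fano \(n\)-fold whose anticanonical class is a sum of \(k\) non-trivial nef Cartier divisors is a product of at least \(k-n\) varieties. We apply a relative form to a partial quotient of the spectrum of the Cox ring.
\end{abstract}

\maketitle

\section{Introduction}

The Mukai conjecture bounds the Picard number of a Fano variety in terms of its dimension and index, and it identifies the extremal varieties. In this paper we study two questions which it leaves untouched. The first asks for the structure of the varieties at a given distance from the extremal case. The second asks for a bound on the Picard number in index one. We answer both for the class of Fano varieties introduced by Pearson \cite{Pearson} (see Definition~\ref{def:ambient}).

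For a Fano variety \(X\) with \(K_X\) Cartier, let \(\rho(X)\) be the Picard number, and let \(i(X)\) be the largest integer dividing \([-K_X]\) in \(\Pic(X)\). The \emph{Mukai complexity} of \(X\) is
\[
\mu(X)\coloneqq\dim(X)+\rho(X)-i(X)\rho(X).
\]

\begin{conjecture}[The Mukai conjecture {\cite[Conjecture~4]{Mukai}}]
A smooth Fano variety \(X\) satisfies \(\mu(X)\ge0\), and equality holds only for \(X\cong(\PP^{i(X)-1})^{\rho(X)}\).
\end{conjecture}

We begin with what is known. The conjecture was proved for toric varieties by Casagrande \cite{Casagrande}, and for spherical varieties by Gagliardi, Hofscheier and Pearson \cite{GHP}. A recent preprint of OpenAI \cite{OpenAI} gives a proof for all smooth Fano varieties using Gromov--Witten theory. Building on it, Li \cite{Li} obtained the classification of the next stratum \(\mu(X)=1\), which had been conjectured by Fujita \cite{Fujita}. These works also cover the version with the pseudo-index in place of the index. Every variety on Fujita's list is the product of a power of \(\PP^{i(X)-1}\) with a variety of Picard number at most two. It is natural to ask whether each stratum has this shape.

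When \(i(X)=1\) we have \(\mu(X)=\dim(X)\), and the conjecture is empty. One expects \(\rho(X)\) to be bounded linearly in \(\dim(X)\) (see \cite{Debarre}). The largest known ratio \(\rho(X)/\dim(X)\) is \(9/2\), attained by products of del Pezzo surfaces of degree one. For toric varieties the sharp bound \(\rho(X)\le2\dim(X)\) is due to Casagrande \cite{Casagrande}, and He and Nill \cite{HeNill} have extended it to all Gorenstein toric Fano varieties.

A minimal system of generators of the Cox ring embeds a klt Fano variety \(X\) in a canonical projective toric variety \(Z\), polarised by the class of \(-K_X\).

\begin{definition}[\cite{Pearson}]\label{def:ambient}
A klt Fano variety \(X\) is \emph{ambiently smooth} if \(Z\) is smooth.
\end{definition}

This is a condition on the degrees of the generators and the class of \(K_X\). It puts no bound on the codimension of \(X\) in \(Z\), and \(X\) need not be smooth or carry a group action. Examples are smooth toric Fano varieties, generalised flag varieties, and smooth Fano complete intersections of dimension at least three. By \cite{Pearson}, \(47\) of the \(105\) families of smooth Fano threefolds have an ambiently smooth member, and the Mukai conjecture holds for the whole class. Our first result describes every stratum of \(\mu\) in this class.

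\begin{theorem}\label{thm:splitting}
Let \(X\) be an ambiently smooth Fano variety of index \(i\ge2\). Then
\[
X\cong(\PP^{i-1})^a\times X'
\]
for some \(a\ge0\) and some Gorenstein klt Fano variety \(X'\), possibly a point, with
\[
\rho(X')\le5\mu(X)\qquad\text{and}\qquad\dim(X')\le(5i-4)\mu(X).
\]
In particular, for fixed \(i\) and \(\mu(X)\) the varieties \(X'\) form a bounded family.
\end{theorem}

For \(\mu(X)=0\) this is the equality case of the Mukai conjecture. In general it says that if \(X\) has no factor \(\PP^{i-1}\), then Mukai's inequality \((i-1)\rho(X)\le\dim(X)\) improves to \((i-\frac45)\rho(X)\le\dim(X)\). Our second result includes index one.

\begin{theorem}\label{thm:picard}
Let \(X\) be an ambiently smooth Fano variety of any index. Then
\[
\rho(X)\le4\dim(X).
\]
\end{theorem}

The main tool for both theorems concerns all klt Fano varieties. In its simplest form it is a Kobayashi--Ochiai bound for nef divisors in place of ample ones.

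\begin{theorem}\label{thm:nef}
Let \(X\) be a klt Fano variety, and suppose that \(-K_X\sim A_1+\dots+A_k\) with each \(A_j\) a nef Cartier divisor and \(A_j\not\equiv0\). Then \(X\) is a product of at least \(k-\dim(X)\) varieties of positive dimension. In particular, if \(X\) is not a product then \(k\le\dim(X)+1\).
\end{theorem}

\begin{corollary}\label{cor:basis}
Let \(X\) be a Gorenstein klt Fano variety whose nef cone is generated by a basis of \(\Pic(X)\). Then \(X\) is a product of at least \(\rho(X)-\mu(X)\) varieties of positive dimension. If \(X\) is not a product, then
\[
i(X)\rho(X)\le\dim(X)+1.
\]
\end{corollary}

The last inequality is sharp for every index \(i\ge2\) and every Picard number (Example~\ref{ex:hypersurface}).

We now outline the proofs. In Section~\ref{sec:nef} we study the \emph{circuits} of a nef decomposition of \(-K_X\). These are the minimal collections of summands whose sum has numerical dimension less than the size of the collection. Each circuit splits off a factor of \(X\), and this gives Theorem~\ref{thm:nef}. We then pass to Fano contractions. Theorem~\ref{thm:relative} shows that if sections of the summands have no common zero on a special fibre, then a single circuit of the general fibre is responsible.

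In Section~\ref{sec:main} we write \(-K_X\sim iH\) and express \(H\) in the degrees of the Cox generators with the smallest possible sum of coefficients. A theorem of Pearson shows that all but \(\mu(X)/i\) of the \(\rho(X)\) coefficients equal one. For toric varieties one would now count the invariant curves through a torus fixed point, as Casagrande does. This is not available to us, since \(X\) may miss the corresponding fixed point of \(Z\). Instead we divide the spectrum of the Cox ring only by the subtorus which corresponds to the coefficients equal to one. The quotient is a Fano contraction over an affine variety, and its anticanonical class has a long nef decomposition even when that of \(X\) does not. Theorem~\ref{thm:relative}, applied to the fibre over the vertex, then replaces the count of curves.

\begin{remark}
We do not prove a splitting theorem or a linear bound for arbitrary smooth Fano varieties, and we do not settle the conjectural hierarchy of complexities in \cite[Question~3.11]{GHP}. We also do not expect the constants \(5\) and \(4\) to be optimal; neither can be taken below \(2\) (Section~\ref{sec:constants}). The proofs do not use \cite{OpenAI}.
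\end{remark}

\subsection{Further context and connections}

\subsubsection{Nef partitions and the nef complexity}
Under the hypotheses of Theorem~\ref{thm:nef}, the bounds \(k\le\dim(X)+\rho(X)\) and \(k\le2\dim(X)\) were proved in \cite{EFGMSWW}, where rational coefficients are also allowed. For integral coefficients both follow from Theorem~\ref{thm:nef}. Watanabe \cite{Watanabe} has classified the klt Fano varieties of nef complexity less than two. His method takes finite differences of the Euler characteristic over a box on which it vanishes. We also take finite differences, and we use Serre duality to control the boundary of the box. For toric varieties, the decomposition of a nef partition into irreducible ones and the bound on the length of these are due to Batyrev and Borisov \cite{BB}; see also \cite[Section~6]{BN}.

\subsubsection{Special facets and toric splitting theorems}
Lemmas~\ref{lem:special} and~\ref{lem:exchange} are Gale dual forms of the special facet argument of Casagrande \cite{Casagrande}, which uses a lemma of Nill \cite[Lemma~5.5]{Nill}. The first of them is essentially Pearson's proof of \(\mu(X)\ge0\). Theorem~\ref{thm:splitting} has a toric analogue in index one: Assarf and Nill \cite{AN} showed that a smooth toric Fano variety with Picard number close to \(2\dim(X)\) is a product of del Pezzo surfaces of degree six and a variety of bounded dimension.

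\medskip
We work over \(\CC\). A point counts as a Fano variety, and a \emph{contraction} is a projective surjective morphism of normal varieties with connected fibres.

\section{Background}\label{sec:background}

We first fix notation for Cox rings and state the result of \cite{Pearson} which we need. We then recall the vanishing theorems used in Sections~\ref{sec:nef} and~\ref{sec:main}.

\subsection{Ambiently smooth Fano varieties}\label{sec:cox}

Our references are \cite{ADHL} and \cite[Section~2]{Pearson}. Let \(X\) be an ambiently smooth Fano variety. Then \(X\) is locally factorial, and \(\Cl(X)=\Pic(X)\) is free. We abbreviate \(n=\dim(X)\), \(\rho=\rho(X)\), \(i=i(X)\), \(\mu=\mu(X)\), and we write \([-K_X]=iH\).

The Cox ring \(R=\bigoplus_{w\in\Pic(X)}R_w\) is a finitely generated normal domain of dimension \(n+\rho\), and \(X=\Proj\bigoplus_{d\ge0}R_{dH}\). Fix a minimal system \(f_1,\dots,f_m\) of homogeneous generators, and put \(w_j\coloneqq\deg(f_j)\) and \(\mm\coloneqq(f_1,\dots,f_m)\). The \(w_j\) are non-zero and span a pointed cone. So \(\mm\) is a maximal ideal, and the \(f_j\) give a basis of \(\mm/\mm^2\).

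The variety \(\overline X\coloneqq\Spec R\) is klt \cite{Brown,GOST}. Its \(H\)-semistable locus \(\widehat X\) has complement of codimension at least two, and \(\widehat X\to X\) is a torsor under the torus with character group \(\Pic(X)\). Hence \(\omega_{\widehat X}\) is equivariantly the pullback of \(\omega_X\), and
\begin{equation}\label{eq:canonical}
\omega_R\cong R(-iH)
\end{equation}
as graded modules.

We call \(V\subseteq\{1,\dots,m\}\) a \emph{vertex} if the \(w_v\), \(v\in V\), are linearly independent and \(H=\sum_{v\in V}h_vw_v\) with all \(h_v>0\). The vertices correspond to the torus fixed points of \(Z\). By the smoothness criterion for toric varieties, ambient smoothness says:
\begin{equation}\label{eq:smooth}
\text{for every vertex \(V\), the \(w_v\) with \(v\in V\) form a \(\ZZ\)-basis of \(\Pic(X)\).}
\end{equation}
In particular \(|V|=\rho\), and the \(h_v\) are positive integers.

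The following theorem is proved by reducing \(R\) to positive characteristic.

\begin{theorem}[{\cite[Theorem~3.1]{Pearson}}]\label{thm:pearson}
There are rational numbers \(0<a_j\le1\) with
\[
\sum_{j=1}^ma_jw_j=[-K_X]\qquad\text{and}\qquad\sum_{j=1}^ma_j\le n+\rho.
\]
\end{theorem}

\subsection{Vanishing theorems}

We use freely the basepoint-free theorem, the contraction theorem and the relative Kawamata--Viehweg vanishing theorem, as well as the fact that klt singularities are rational \cite{KM,Fujino}.

\begin{lemma}\label{lem:onedegree}
Let \(X\) be a klt Fano variety, \(N\) a nef Cartier divisor, and \(\varphi\colon X\to X_N\) the contraction defined by \(N\). Then \(R\varphi_*\OO_X=\OO_{X_N}\), and \(H^q(X,-N)=0\) for \(q\ne\dim(X_N)\).
\end{lemma}

\begin{proof}
The first assertion is relative vanishing, as \(-K_X\) is ample. It implies that \(X_N\) has rational singularities \cite[Theorem~1]{Kovacs}. We have \(N\sim\varphi^*N_0\) with \(N_0\) ample and Cartier, so \(H^q(X,-N)=H^q(X_N,-N_0)\). For \(q<\dim(X_N)\) this vanishes by Kodaira vanishing for rational singularities.
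\end{proof}

\begin{theorem}[{Koll\'ar \cite{Kollar}; see \cite[Theorem~6.3]{Fujino}}]\label{thm:torsionfree}
Let \(\pi\colon Y\to W\) be a projective surjective morphism of varieties, where \(Y\) has rational singularities. Let \(\mathcal M\) be a globally generated line bundle on \(Y\). Then \(R^q\pi_*(\omega_Y\otimes\mathcal M)\) is torsion-free for all \(q\).
\end{theorem}

The references assume that \(Y\) is smooth. The version above follows, because \(Rr_*\omega_{\widetilde Y}=\omega_Y\) for a resolution \(r\colon\widetilde Y\to Y\).

\section{Nef decompositions of the anticanonical class}\label{sec:nef}

In this section we prove Theorem~\ref{thm:nef} and its relative form. Let \(X\) be a klt Fano variety with
\[
-K_X\sim\sum_{\lambda\in\Lambda}A_\lambda,
\]
where \(\Lambda\) is a finite set and each \(A_\lambda\) is nef and Cartier. For now we allow \(A_\lambda\equiv0\). For \(J\subseteq\Lambda\) put \(J^c\coloneqq\Lambda\setminus J\) and \(A_J\coloneqq\sum_{\lambda\in J}A_\lambda\). Let \(X\to X_J\) be the contraction defined by \(A_J\), and put \(\nu(J)\coloneqq\dim(X_J)\). For \(\lambda\in J\) the divisor \(A_\lambda\) is numerically trivial over \(X_J\), so it is the pullback of a Cartier divisor on \(X_J\).

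\begin{definition}
A \emph{circuit} is a subset \(J\subseteq\Lambda\) which is minimal subject to \(\nu(J)<|J|\).
\end{definition}

A circuit has \(\nu(J)=|J|-1\). The circuits with one element are given by the numerically trivial \(A_\lambda\).

\begin{lemma}\label{lem:separator}
Suppose that \(H^q(X,-A_J)\ne0\) for some \(q\). Then \(X\to X_J\times X_{J^c}\) is finite and surjective, and
\[
\nu(I)=\nu(I\cap J)+\nu(I\setminus J)\qquad\text{for all }I\subseteq\Lambda.
\]
\end{lemma}

\begin{proof}
By Serre duality \(H^{\dim(X)-q}(X,-A_{J^c})\ne0\). Lemma~\ref{lem:onedegree} now gives \(\nu(J)+\nu(J^c)=\dim(X)\). The morphism is finite because \(A_J+A_{J^c}\) is ample, so it is also surjective. The formula follows, since the Iitaka dimension of a semiample divisor is preserved by finite surjective pullback and is additive on products.
\end{proof}

\begin{proposition}\label{prop:circuits}
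Let \(J\) be a circuit.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If \(\emptyset\ne J'\subsetneq J\), then \(H^q(X,-A_{J'})=0\) for all \(q\).
\item The morphism \(X\to X_J\times X_{J^c}\) is an isomorphism.
\item Every other circuit is disjoint from \(J\).
\end{enumerate}
\end{proposition}

\begin{proof}
If (1) failed for \(J'\), then Lemma~\ref{lem:separator} and the minimality of \(J\) would give \(\nu(J)=\nu(J')+\nu(J\setminus J')\ge|J|\), which is false.

By Lemma~\ref{lem:onedegree}, \(\chi(X,\sum_{\lambda\in J}t_\lambda A_\lambda)\) can be computed on \(X_J\). So it is a polynomial in the \(t_\lambda\) of degree at most \(|J|-1\), and its mixed finite difference of order \(|J|\) vanishes. Using (1) we obtain
\[
0=\sum_{J'\subseteq J}(-1)^{|J'|}\chi(X,-A_{J'})=1+(-1)^{|J|}\chi(X,-A_J).
\]
Thus Lemma~\ref{lem:separator} applies to \(J\). Suppose that a circuit \(I\ne J\) meets \(J\). Then \(I\cap J\) and \(I\setminus J\) are proper subsets of \(I\), so \(\nu(I)\ge|I|\), a contradiction. This proves (3).

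For (2) we may assume \(|J|\ge2\). As \(X_J\times X_{J^c}\) is normal, it suffices to show that the finite morphism to it has degree \(\delta=1\). Let \(\Phi\) be a general fibre of \(X\to X_{J^c}\). It is a klt Fano variety with \(-K_\Phi\sim A_J|_\Phi\), and \(\Phi\to X_J\) is finite and surjective of degree \(\delta\). So \(\Phi\) has dimension \(|J|-1\), and \(J\) is also a circuit on \(\Phi\). Fix \(\lambda_0\in J\). Applying (1) on \(\Phi\), we find the intersection number
\[
\Bigl(\prod_{\lambda\in J\setminus\{\lambda_0\}}A_\lambda\cdot\Phi\Bigr)=\sum_{J'\subseteq J\setminus\{\lambda_0\}}(-1)^{|J'|}\chi(\Phi,-A_{J'})=\chi(\Phi,\OO_\Phi)=1.
\]
These \(A_\lambda\) are pullbacks of Cartier divisors on \(X_J\), so \(\delta\) divides the left side. Hence \(\delta=1\).
\end{proof}

The factor \(X_{J^c}\) is a klt Fano variety with anticanonical class \(A_{J^c}\), so we may iterate. For distinct circuits \(J_1,\dots,J_r\) and \(J_0\coloneqq\Lambda\setminus(J_1\cup\dots\cup J_r)\) we obtain
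\begin{equation}\label{eq:product}
X\cong X_{J_1}\times\dots\times X_{J_r}\times X_{J_0},
\end{equation}
where \(A_\lambda\) is pulled back from \(X_{J_t}\) for \(\lambda\in J_t\).

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
Take all the circuits in \eqref{eq:product}. For \(t\ge1\) we have \(\dim(X_{J_t})=|J_t|-1\), which is positive since no summand is numerically trivial. The set \(J_0\) contains no circuit, so \(\dim(X_{J_0})\ge|J_0|\). Adding up gives \(\dim(X)\ge k-r\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:basis}]
The ample class \([-K_X]/i(X)\) has positive integer coordinates in the given basis. So Theorem~\ref{thm:nef} applies with \(k\ge i(X)\rho(X)\).
\end{proof}

We now turn to the relative setting. Special fibres may be reducible, and their dimension may jump, so we cannot expect them to be products. Nevertheless, they have no empty intersections beyond those coming from the circuits of the general fibre.

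\begin{theorem}\label{thm:relative}
Let \(\pi\colon Y\to W\) be a contraction with \(Y\) klt and \(W\) affine. Suppose that \(-K_Y\sim\sum_{\lambda\in\Lambda}A_\lambda\) is \(\pi\)-ample, where each \(A_\lambda\) is a globally generated Cartier divisor. Let \(G\) be a general fibre, let \(F=\pi^{-1}(o)\) be any closed fibre, and choose sections \(s_\lambda\in H^0(Y,A_\lambda)\).

If the \(s_\lambda\) with \(\lambda\in I\) have no common zero on \(F\), then \(I\) contains a circuit \(J\) of \(G\) such that the \(s_\lambda\) with \(\lambda\in J\) have no common zero on \(F\).
\end{theorem}

\begin{proof}
The fibre \(G\) is a klt Fano variety with \(-K_G\sim\sum A_\lambda|_G\), and its circuits do not depend on the choice of general fibre. Write \(Z(J)\subseteq Y\) for the common zero scheme of the \(s_\lambda\), \(\lambda\in J\). Let \(J_1,\dots,J_r\) be the circuits contained in \(I\), let \(I_1\) be their union, and put \(I_0\coloneqq I\setminus I_1\). By \eqref{eq:product} we have \(G\cong G_{J_1}\times\dots\times G_{J_r}\times G'\), and \(A_\lambda|_G\) comes from \(G'\) for \(\lambda\notin I_1\).

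\emph{Step 1: reduction to \(I=I_1\).} We claim that \(Z(I_0)\) meets every slice \(\{\mathrm{pt}\}\times G'\). Otherwise the Koszul complex of the \(s_\lambda\), \(\lambda\in I_0\), is exact on this slice. Since \(H^0(G',\OO_{G'})\ne0\), we then have \(H^{|J|-1}(G',-A_J)\ne0\) for some non-empty \(J\subseteq I_0\). Lemma~\ref{lem:onedegree} gives \(\nu(J)=|J|-1\), so \(I_0\) contains a circuit. This is a contradiction.

Let \(g\colon Y\to Y_1\) be the contraction over \(W\) defined by \(A_{I_1}\). It contracts the slices above, so the closed set \(g(Z(I_0))\) is dense in \(Y_1\). Therefore \(Z(I_0)\) meets every fibre of \(g\). For \(\lambda\in I_1\) the divisor \(A_\lambda\) is trivial on the reduced fibres of \(g\), so the set \(Z(I_1)\cap F\) is a union of fibres of \(g\). It does not meet \(Z(I_0)\), so it is empty. We may thus assume \(I=I_1\), and then \(r\ge1\). After shrinking \(W\) around \(o\), we may also assume \(Z(I)=\emptyset\).

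\emph{Step 2: vanishing.} We claim that
\begin{equation}\label{eq:vanishing}
H^{|J|-1}(Y,-A_J)=0\qquad\text{for }\emptyset\ne J\subseteq I,\ J\notin\{J_1,\dots,J_r\}.
\end{equation}
Since \(-A_J\sim K_Y+A_{J^c}\) and \(W\) is affine, Theorem~\ref{thm:torsionfree} reduces this to the same statement on \(G\). Suppose \(-A_J\) has non-zero cohomology on \(G\). By the K\"unneth formula and Proposition~\ref{prop:circuits}(1), \(J\) is a union of \(p\) of the circuits for some \(p\ge1\). The cohomology then lies in degree \(\nu(J)=|J|-p\). This equals \(|J|-1\) only when \(p=1\), which proves \eqref{eq:vanishing}.

\emph{Step 3: the Koszul complex.} For \(J\subseteq I\) let \(\KK_J\) be the Koszul complex of the \(s_\lambda\), \(\lambda\in J\). Its term in degree \(-p\) is the sum of the \(\OO_Y(-A_{J'})\) over the subsets \(J'\subseteq J\) with \(p\) elements. Consider the subcomplex
\[
\KK'\coloneqq\KK_{J_1}+\dots+\KK_{J_r}\subseteq\KK_I.
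\]
The summands of \(\KK_I/\KK'\) are indexed by the subsets of \(I\) which lie in no \(J_t\). So \eqref{eq:vanishing} gives \(\HH^{-1}(Y,\KK_I/\KK')=0\). As \(\KK_I\) is exact, it follows that \(\HH^0(Y,\KK')=0\).

The circuits are disjoint, so \(\KK'/\OO_Y=\bigoplus_t\KK_{J_t}/\OO_Y\). Therefore the connecting map
\[
\bigoplus_{t=1}^r\HH^{-1}(Y,\KK_{J_t}/\OO_Y)\longrightarrow H^0(Y,\OO_Y)=H^0(W,\OO_W)
\]
is surjective. For some \(t\), the image of the \(t\)th summand contains a function \(\phi\) with \(\phi(o)\ne0\). This function maps to zero in \(\HH^0(Y,\KK_{J_t})\). The restriction \(\OO_Y\to\OO_{Z(J_t)}\) factors through \(\KK_{J_t}\), so \(\phi\) vanishes on \(Z(J_t)\). Hence \(Z(J_t)\cap F=\emptyset\).
\end{proof}

\section{The Picard number and the splitting theorem}\label{sec:main}

In this section we prove Theorems~\ref{thm:splitting} and~\ref{thm:picard}. Throughout, \(X\) is an ambiently smooth Fano variety with the notation of Section~\ref{sec:cox}, and \(a_1,\dots,a_m\) are as in Theorem~\ref{thm:pearson}.

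We begin by choosing coordinates on \(\Pic(X)\). The function \(\sum_jh_j\) attains its minimum on the polytope \(\{h\in\QQ^m_{\ge0}\mid\sum_jh_jw_j=H\}\) at an extreme point. The support \(V\) of this point is a vertex in the sense of Section~\ref{sec:cox}. We fix this \(V\), write \(H=\sum_{v\in V}h_vw_v\), and let \((\gamma_v)_{v\in V}\) be the basis of linear forms on \(\Pic(X)\) dual to \((w_v)_{v\in V}\). Put
\[
S\coloneqq\{v\in V\mid h_v=1\},\qquad T\coloneqq V\setminus S,\qquad e\coloneqq\sum_{v\in V}(h_v-1)\ge|T|,
\]
and \(c_j\coloneqq1-\sum_{v\in V}\gamma_v(w_j)\in\ZZ\) for \(j=1,\dots,m\).

\begin{lemma}\label{lem:special}
We have \(c_j\ge0\) for all \(j\), and \(ie+\sum_ja_jc_j\le\mu\). In particular \(i|T|\le ie\le\mu\).
\end{lemma}

\begin{proof}
For small \(t>0\), the expression
\begin{equation}\label{eq:pivot}
H=tw_j+\sum_{v\in V}\bigl(h_v-t\gamma_v(w_j)\bigr)w_v
\end{equation}
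has non-negative coefficients, with sum \(\sum_vh_v+tc_j\). So \(c_j\ge0\) by minimality. Since \(\sum_ja_j\gamma_v(w_j)=ih_v\), we have
\[
\sum_ja_jc_j=\sum_ja_j-i\sum_vh_v\le n+\rho-i(\rho+e)=\mu-ie.\qedhere
\]
\end{proof}

The next lemma does not use minimality, so it holds at every vertex.

\begin{lemma}\label{lem:exchange}
Let \(v\in V\) with \(h_v=1\), and suppose \(\gamma_v(w_j)>0\). Then \(\gamma_v(w_j)=1\), we have \(\gamma_u(w_j)<h_u\) for all \(u\in V\setminus\{v\}\), and \((V\setminus\{v\})\cup\{j\}\) is a vertex.
\end{lemma}

\begin{proof}
This is clear for \(j=v\), so assume \(j\notin V\). Let \(t\) be the minimum of \(h_u/\gamma_u(w_j)\) over the \(u\in V\) with \(\gamma_u(w_j)>0\). Then \(0<t\le1/\gamma_v(w_j)\le1\). For this \(t\) the coefficients in \eqref{eq:pivot} are non-negative, and the classes with non-zero coefficient are linearly independent. So they form a vertex. By \eqref{eq:smooth}, exactly one \(u\) attains the minimum, and \(t\) is an integer. Hence \(t=\gamma_v(w_j)=1\), and the minimum is attained only at \(v\).
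\end{proof}

For \(v\in S\) define the \emph{block} \(B_v\coloneqq\{j\mid\gamma_v(w_j)>0\}\). By Lemma~\ref{lem:exchange} the blocks are pairwise disjoint, and \(\gamma_v(w_j)=1\) for \(j\in B_v\).

We now construct the partial quotient. Coarsen the grading of \(R\) along the map
\[
\Pic(X)\to\ZZ^S,\qquad w\mapsto\overline w\coloneqq(\gamma_v(w))_{v\in S},
\]
and write \(R_{(d)}\) for the part of degree \(d\in\ZZ^S\). Let \((\varepsilon_v)_{v\in S}\) be the standard basis of \(\ZZ^S\), and put \(\theta\coloneqq\overline H=\sum_v\varepsilon_v\). Let \(U\subseteq\overline X\) be the \(\theta\)-semistable locus for the action of \((\CC^*)^S\), and consider its quotient
\[
\pi\colon Y\coloneqq\Proj\bigoplus_{k\ge0}R_{(k\theta)}\longrightarrow W\coloneqq\Spec R_{(0)}.
\]
Let \(o\in W\) be the point given by \(\mm\cap R_{(0)}\), let \(F\coloneqq\pi^{-1}(o)\), and let \(G\) be a general fibre.

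\begin{proposition}\label{prop:quotient}
The map \(U\to Y\) is a Zariski locally trivial \((\CC^*)^S\)-torsor. Let \(L_v\) be the line bundle on \(Y\) given by the character \(\varepsilon_v\). Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \(H^0(Y,\sum_vd_vL_v)=R_{(d)}\) for all \(d\in\ZZ^S\), and \(\pi\) is a contraction;
\item \(Y\) is klt, each \(L_v\) is globally generated, and \(-K_Y\sim i\sum_{v\in S}L_v\) is \(\pi\)-ample;
\item \(\dim(Y)=n+|T|\) and \(\dim(G)\le n\);
\item every section of \(L_v\) has a zero on \(F\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(x\in U\). Then \(\theta\) is a positive combination of linearly independent vectors \(\overline w_j\) with \(f_j(x)\ne0\). All coordinates of \(\theta\) are positive, so every block contributes an index. There are at most \(|S|\) indices and the blocks are disjoint, so the indices are exactly one \(j_v\in B_v\) for each \(v\in S\).

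The matrix with columns \(\overline w_{j_v}\) has the form \(\mathrm{Id}-N\), where \(N\) has non-negative integer entries. We have \((\mathrm{Id}-N)t=\theta\) for a vector \(t\) with positive entries, so \(Nt<t\) in every coordinate. Hence \(N^k\to0\), and so the integer matrix \(N\) is nilpotent. Thus \((\mathrm{Id}-N)^{-1}=\sum_{k\ge0}N^k\) has non-negative integer entries.

This has two consequences. First, the \(\overline w_{j_v}\) form a basis of \(\ZZ^S\), so the action on the open set \(\{\prod_vf_{j_v}\ne0\}\) is that of a trivial torsor. Therefore \(U\to Y\) is a locally trivial torsor, and \(Y\) is klt of dimension \(n+\rho-|S|=n+|T|\). Second, for each \(u\in S\) some monomial in the \(f_{j_v}\) has degree \(\varepsilon_u\). Therefore \(L_u\) is globally generated.

We have \(\widehat X\subseteq U\), so \(\overline X\setminus U\) has codimension at least two. This gives (1). The formula for \(K_Y\) follows from \eqref{eq:canonical}, and \(\sum_vL_v\) is \(\pi\)-ample by construction. The \(f_v\) with \(v\in T\) lie in \(R_{(0)}\). They are algebraically independent, because their degrees in \(\Pic(X)\) are linearly independent. So \(\dim(W)\ge|T|\), which gives \(\dim(G)\le n\).

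Finally, suppose \(y\in R_{(\varepsilon_v)}\) has no zero on \(F\). Then \(y\) is invertible over a neighbourhood of \(o\), so \(yy'\in R_{(0)}\setminus\mm\) for some \(y'\in R_{(-\varepsilon_v)}\). This is impossible, since \(y\in\mm\).
\end{proof}

We apply Section~\ref{sec:nef} to \(\pi\), with \(\Lambda\coloneqq S\times\{1,\dots,i\}\) and \(A_{(v,k)}\coloneqq L_v\). We call \(\{v\}\times\{1,\dots,i\}\) the \emph{row} of \(v\). Choose the sections \(s_\lambda\) to be general in finite-dimensional spaces of sections which generate the \(A_\lambda\). Then any \(\dim(F)+1\) of them have no common zero on \(F\). We call a circuit of \(G\) \emph{persistent} if its sections have no common zero on \(F\), and we let \(b\) be the number of persistent circuits.

\begin{proposition}\label{prop:count}
The persistent circuits are pairwise disjoint, and each is a union of rows. Moreover,
\[
b\le n\qquad\text{and}\qquad i|S|-b\le n+|T|.
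\]
\end{proposition}

\begin{proof}
Disjointness is Proposition~\ref{prop:circuits}(3). Let \(J\) be a persistent circuit. By Proposition~\ref{prop:quotient}(4) we have \(|J|\ge2\). So in the decomposition \(G\cong G_J\times G_{J^c}\), the divisor \(A_\lambda\) is numerically non-trivial on the first factor exactly when \(\lambda\in J\). Hence \(J\) is a union of rows. Also \(\dim(G_J)\ge1\), so \eqref{eq:product} gives \(b\le\dim(G)\le n\).

Obtain \(I\subseteq\Lambda\) by deleting one element from each persistent circuit. By Theorem~\ref{thm:relative}, the \(s_\lambda\) with \(\lambda\in I\) have a common zero on \(F\). Therefore \(i|S|-b=|I|\le\dim(F)\le\dim(Y)=n+|T|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:picard}]
Lemma~\ref{lem:special} gives \(|T|\le\mu\le n\), and Proposition~\ref{prop:count} gives \(|S|\le2n+|T|\). So \(\rho=|S|+|T|\le4n\).
\end{proof}

From now on we assume \(i\ge2\). Let \(S_1\subseteq S\) be the set of those \(v\) whose row is itself a persistent circuit. We show that their blocks consist of polynomial variables of the Cox ring.

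\begin{proposition}\label{prop:variables}
Let \(v\in S_1\). Then \(\gamma_v(w_j)=0\) for \(j\notin B_v\), we have \(|B_v|=i\), and \(a_j=1\) for \(j\in B_v\). Furthermore, \(R\) is a polynomial ring in the \(f_j\), \(j\in B_v\), over the subring generated by the remaining \(f_j\).
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:circuits}(2), a general fibre of \(\pi\) has the form \(\Phi\times G'\) with \(\dim(\Phi)=i-1\ge1\). On the slices \(\Phi\times\{\mathrm{pt}\}\) the bundle \(L_v\) is ample, and \(L_u\) is trivial for \(u\ne v\). These slices cover a dense subset of \(Y\). The section \(f_j\) of \(\sum_u\gamma_u(w_j)L_u\) is non-zero on a general slice, so \(\gamma_v(w_j)\ge0\). This proves the first assertion. Write \(R=\bigoplus_{k\ge0}R^k\) for the grading by \(\gamma_v\). Then \(R^0\) is generated by the \(f_j\) with \(j\notin B_v\).

Let \(y_1,\dots,y_i\) be the sections in the row of \(v\). Since the circuit is persistent, there is \(\phi\in R_{(0)}\setminus\mm\) such that they have no common zero on \(Y_\phi\coloneqq\{\phi\ne0\}\). Let \(g\colon Y_\phi\to Y'\) be the contraction over \(W_\phi\) defined by \(\sum_{u\ne v}L_u\). It contracts the slices, and \(L_v\) is \(g\)-ample.

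Take \(d\in\ZZ^S\) with \(d_v=1\), put \(M\coloneqq\sum_ud_uL_u\), and twist the Koszul complex of \(y_1,\dots,y_i\) by \(M\). We get an exact complex on \(Y_\phi\) whose terms are sums of the line bundles \(M-pL_v\) with \(0\le p\le i\). Over \(Y'\) the divisor \(M-pL_v-K_Y\) is numerically equivalent to \((i+1-p)L_v\), so it is \(g\)-ample. Hence these line bundles have no higher direct images, and the complex stays exact after applying \(g_*\). For \(p\ge2\) the bundle \(M-pL_v\) is anti-ample on the slices, so its direct image is zero. What remains is an isomorphism \(g_*\OO(M-L_v)^{\oplus i}\cong g_*\OO(M)\). Taking sections and summing over \(d\) gives
\[
(R^0_\phi)^{\oplus i}\cong R^1_\phi.
\]
As \(\phi\notin\mm\), the vector space \(R^1/(\mm\cap R^0)R^1\) has dimension \(i\). It is the part of \(\mm/\mm^2\) of \(\gamma_v\)-degree one, which has basis \(\{f_j\mid j\in B_v\}\). So \(|B_v|=i\). Since \(\sum_{j\in B_v}a_j=\gamma_v(iH)=i\) and \(a_j\le1\), we get \(a_j=1\) for \(j\in B_v\).

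It remains to prove that the \(f_j\) with \(j\in B_v\) are algebraically independent over \(R^0\). They have no common zero on \(U\). So on a slice they are sections of the ample bundle \(L_v\) which define a finite morphism \(\Phi\to\PP^{i-1}\). It is surjective because \(\dim(\Phi)=i-1\). A non-zero relation over \(R^0\) may be taken \(\ZZ^S\)-homogeneous. On a general slice its coefficients become constants, not all zero, and this contradicts surjectivity.
\end{proof}

The variables in such a block may still have different degrees in \(\Pic(X)\), as happens for a non-trivial projective bundle. We call \(v\in S_1\) \emph{twisted} if \(w_j\ne w_v\) for some \(j\in B_v\).

\begin{lemma}\label{lem:twisted}
At most \(\mu-(i-1)e\) elements of \(S_1\) are twisted.
\end{lemma}

\begin{proof}
For each twisted \(v\) choose \(j(v)\in B_v\) with \(w_{j(v)}\ne w_v\). Suppose first that \(\gamma_u(w_{j(v)})\le0\) for all \(u\in V\setminus\{v\}\). One of these numbers is then negative, so \(c_{j(v)}\ge1\). As \(a_{j(v)}=1\), Lemma~\ref{lem:special} shows that this happens for at most \(\mu-ie\) elements \(v\).

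For every other twisted \(v\) we have \(\gamma_u(w_{j(v)})>0\) for some \(u\ne v\), and \(u\in T\) because the blocks are disjoint. Fix \(u\in T\), and let \(v_1,\dots,v_p\) be the twisted elements with \(\gamma_u(w_{j(v_k)})>0\). By Proposition~\ref{prop:variables}, \(\gamma_{v_k}(w_{j(v_l)})=0\) for \(k\ne l\). So after replacing \(v_l\) by \(j(v_l)\) for all \(l<k\), the form dual to \(w_{v_k}\) is still \(\gamma_{v_k}\), and the coefficient of \(w_{v_k}\) in \(H\) is still one. We may therefore apply Lemma~\ref{lem:exchange} \(p\) times in succession. We reach a vertex at which
\[
H=\sum_{k=1}^pw_{j(v_k)}+\sum_{u'\in V\setminus\{v_1,\dots,v_p\}}h'_{u'}w_{u'},\qquad h'_{u'}\ge1.
\]
Applying \(\gamma_u\) gives \(p\le h_u-1\). Summing over \(u\in T\), there are at most \(e\) twisted elements of this second kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Let \(S_2\subseteq S_1\) be the set of elements which are not twisted, and put \(a\coloneqq|S_2|\). Let \(R'\) be the subring generated by the \(f_j\) outside the blocks \(B_v\), \(v\in S_2\). Applying Proposition~\ref{prop:variables} to each \(v\in S_2\) gives
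\[
R=R'\otimes\bigotimes_{v\in S_2}\CC[f_j\mid j\in B_v].
\]
The \(i\) variables of \(B_v\) all have degree \(w_v\), and the \(\gamma_v\) with \(v\in S_2\) vanish on the degrees of \(R'\). Put \(H'\coloneqq H-\sum_{v\in S_2}w_v\). Then
\[
R_{dH}=R'_{dH'}\otimes\bigotimes_{v\in S_2}\CC[f_j\mid j\in B_v]_d\qquad\text{for all }d\ge0.
\]
Taking \(\Proj\), we obtain \(X\cong(\PP^{i-1})^a\times X'\) with \(X'\coloneqq\Proj\bigoplus_dR'_{dH'}\). As a factor of \(X\), the variety \(X'\) is a Gorenstein klt Fano variety, and \(\rho(X')=\rho-a\).

We now estimate \(\rho-a\). A persistent circuit which is not a single row contains at least two rows, so \(b\le|S_1|+\frac12(|S|-|S_1|)\). Since \(n=\mu+(i-1)(|S|+|T|)\), Proposition~\ref{prop:count} gives
\[
\tfrac12\bigl(|S|-|S_1|\bigr)\le n+|T|-(i-1)|S|=\mu+i|T|.
\]
Combining this with Lemma~\ref{lem:twisted} and with \(|T|\le e\le\mu/i\), we find
\begin{align*}
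\rho(X')&=|T|+\bigl(|S|-|S_1|\bigr)+\bigl(|S_1|-|S_2|\bigr)\\
&\le e+2(\mu+ie)+\mu-(i-1)e\\
&=3\mu+(i+2)e\\
&\le\Bigl(4+\frac2i\Bigr)\mu\le5\mu.
\end{align*}
Hence \(\dim(X')=\mu+(i-1)\rho(X')\le(5i-4)\mu\). Finally, Gorenstein klt Fano varieties of a given dimension form a bounded family \cite[Corollary~1.8]{HMX}.
\end{proof}

\section{A remark on the constants}\label{sec:constants}

The following examples show that Corollary~\ref{cor:basis} is sharp, and that Theorems~\ref{thm:splitting} and~\ref{thm:picard} have the right order of growth.

\begin{example}\label{ex:hypersurface}
For \(i,\rho\ge2\), let \(X_{i,\rho}\subset(\PP^i)^\rho\) be a smooth hypersurface of multidegree \((1,\dots,1)\). It has dimension \(i\rho-1\), Picard number \(\rho\) and index \(i\), so \(\mu=\rho-1\). The projection to any proper subset of the factors is surjective with positive-dimensional fibres. So the nef cone is generated by the hyperplane classes. Two complementary projections have images of total dimension \(i\rho\), so \(X_{i,\rho}\) is not a product. Thus equality holds in Theorem~\ref{thm:nef} and in Corollary~\ref{cor:basis}.

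The power \((X_{i,2})^k\) is a generalised flag variety, so it is ambiently smooth. It has \(\mu=k\) and \(\rho=2k\), and it has no contraction onto \(\PP^{i-1}\). So the constant \(5\) in Theorem~\ref{thm:splitting} cannot be replaced by a number less than \(2\).
\end{example}

\begin{example}
Powers of the del Pezzo surface of degree six are toric with \(\rho=2\dim(X)\). So the constant \(4\) in Theorem~\ref{thm:picard} cannot be replaced by a number less than \(2\). A del Pezzo surface of degree one has \(\rho=9\), so with the constant \(4\) the hypothesis of ambient smoothness cannot be dropped.
\end{example}

Example~\ref{ex:hypersurface} suggests the following form of Mukai's inequality, which would remove the hypothesis on the nef cone from Corollary~\ref{cor:basis}.

\begin{question}
Let \(X\) be a smooth Fano variety with \(i(X)\ge2\) which is not a product. Is \(i(X)\rho(X)\le\dim(X)+1\)?
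\end{question}

\begin{thebibliography}{99}

\bibitem{Kollar} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. (2) \textbf{123} (1986), 11--42.

\bibitem{Mukai} S.~Mukai, \emph{Problems on characterization of the complex projective space}, in: Birational Geometry of Algebraic Varieties, Open Problems (Katata, 1988), 57--60.

\bibitem{BB} V.~V.~Batyrev and L.~A.~Borisov, \emph{On Calabi--Yau complete intersections in toric varieties}, in: Higher-Dimensional Complex Varieties (Trento, 1994), de Gruyter, 1996, 39--65. arXiv:alg-geom/9412017.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{Kovacs} S.~J.~Kov\'acs, \emph{A characterization of rational singularities}, Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem{Debarre} O.~Debarre, \emph{Fano varieties}, in: Higher Dimensional Varieties and Rational Points, Bolyai Soc. Math. Stud. \textbf{12}, Springer, 2003, 93--132.

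\bibitem{Nill} B.~Nill, \emph{Gorenstein toric Fano varieties}, Manuscripta Math. \textbf{116} (2005), 183--210.

\bibitem{Casagrande} C.~Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier \textbf{56} (2006), 121--130.

\bibitem{BN} V.~Batyrev and B.~Nill, \emph{Combinatorial aspects of mirror symmetry}, Contemp. Math. \textbf{452} (2008), 35--66. arXiv:math/0703456.

\bibitem{Fujino} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem{Brown} M.~Brown, \emph{Singularities of Cox rings of Fano varieties}, J. Math. Pures Appl. \textbf{99} (2013), 655--667.

\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen and A.~Laface, \emph{Cox Rings}, Cambridge Stud. Adv. Math. \textbf{144}, Cambridge University Press, 2014.

\bibitem{HMX} C.~D.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

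\bibitem{GOST} Y.~Gongyo, S.~Okawa, A.~Sannai and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. \textbf{24} (2015), 159--182.

\bibitem{AN} B.~Assarf and B.~Nill, \emph{A bound for the splitting of smooth Fano polytopes with many vertices}, J. Algebraic Combin. \textbf{43} (2016), 153--172.

\bibitem{Fujita} K.~Fujita, \emph{Around the Mukai conjecture for Fano manifolds}, Eur. J. Math. \textbf{2} (2016), 120--139.

\bibitem{EFGMSWW} J.~Enwright, S.~Filipazzi, Y.~Gongyo, J.~Moraga, R.~Svaldi, C.~Wang and K.~Watanabe, \emph{Characterization of products of projective spaces via nef complexity}, 2025. arXiv:2512.13637.

\bibitem{GHP} G.~Gagliardi, J.~Hofscheier and H.~Pearson, \emph{The generalised Mukai conjecture for spherical varieties}, 2025. arXiv:2502.21155.

\bibitem{HeNill} Z.~He and B.~Nill, \emph{Gorenstein toric Fano \(d\)-varieties have Picard ranks at most \(2d\)}, 2026. arXiv:2611.21074.

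\bibitem{Li} D.~Li, \emph{On Fujita's advanced generalized Mukai conjecture}, 2026. arXiv:2611.05452.

\bibitem{OpenAI} OpenAI, \emph{The generalized Mukai conjecture}, preprint, 24 September 2026. github.com/openai/math.

\bibitem{Pearson} H.~Pearson, \emph{The maximum Cox complexity of a Fano-type variety and the Mukai conjecture}, 2026. arXiv:2604.25023.

\bibitem{Watanabe} K.~Watanabe, \emph{Nef complexity of klt Fano varieties: the full spectrum and classification below two}, 2026. arXiv:2610.27676.

\end{thebibliography}

\end{document}
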